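\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\title{On Multi-Hop Interference and X-Networks\\ with Delayed CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\DoF}{\mathbf{DoF}}
\newcommand{\dS}{d_{\Sigma}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
The degrees of freedom ($\DoF$) region of the layered $K$-user $X$-network with delayed channel state information (CSI) is determined for every $K\geq 3$, provided that the network has at least $2K$ hops. Each layer consists of $K$ single-antenna nodes, and no channel outputs are fed back. It is shown that the only constraints are one $\DoF$ per source and those of the $K$-antenna broadcast channel with delayed CSI. In particular, the $K$-user $2K$-hop interference network, whose sum $\DoF$ was left open by Abdoli and Avestimehr, has exactly $K/(1+\frac12+\ldots+\frac1K)$ $\DoF$. The best lower bound available from earlier work is of order $\sqrt K$.

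Networks with fewer hops are also considered. A lower bound valid for any number of hops is given, which settles the three-user interference network at $18/11$ $\DoF$ from five hops on. For large $K$, the whole region is shown to be achievable with $O(\sqrt K\log K)$ hops.
\end{abstract}

\section{Introduction}
Traffic in a wireless network often crosses several layers of relays, and the flows interfere on every hop. With instantaneous channel state information (CSI), the relays can remove this interference. A single hop with $K$ users has $K/2$ degrees of freedom ($\DoF$) \cite{CJ}, whereas two hops have $K$ \cite{Gou,SA}. The schemes behind these results match each transmitted signal to the channel that it is about to cross. They cannot be used if the channel has changed by the time its state is reported.

Maddah-Ali and Tse \cite{MAT} showed that such outdated reports remain valuable. With delayed CSI, the multiple-input single-output broadcast channel (MISO-BC) with $K$ antennas and $K$ receivers has $K/(1+\frac12+\ldots+\frac1K)$ $\DoF$. Their transmitter rebuilds the signals overheard by the receivers, for which it needs the inputs of all its antennas. Schemes for distributed transmitters were given in \cite{MJS,AGK}, and the loss caused by distribution was quantified for linear codes in \cite{LAS}. For the $K$-user interference channel (IC), Castanheira, Silva and Gameiro \cite{CSG} achieved $\lfloor\sqrt K\rfloor/2$ $\DoF$ (see also \cite{STL}).

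Tandon, Mohajer, Poor and Shamai \cite{TMPS} identified a way to avoid this loss in $X$-channels. Output feedback lets each transmitter solve for the symbols of the others. All transmitters can then rebuild the same side information, and they act as the antennas of one broadcast transmitter. With feedback from every receiver to every transmitter, the $K$-user $X$-channel thus attains the sum $\DoF$ of the MISO-BC.

It is natural to ask whether relays can achieve the same without output feedback. For two users and two hops, Vaze and Varanasi \cite{VV} showed that the broadcast value $4/3$ is attained. The general problem was studied by Abdoli and Avestimehr \cite{AA}. They proved that the sum $\DoF$ of the $K$-user $2K$-hop network is unbounded in $K$, with a guarantee of order $\log K/\log\log K$. Decoding at each layer with the later scheme of \cite{CSG} raises this to order $\sqrt K$. The MISO-BC upper bound is of order $K/\log K$. To our knowledge, the exact value was not known for any $K\geq3$ and any number of hops.

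In this paper we show that the upper bound is tight for the $2K$-hop network. More generally, we allow a message from every source to every destination and find the entire $K^2$-dimensional $\DoF$ region. The scheme uses the principle of \cite{TMPS}, with a forward hop in the role of the feedback links: one layer of relays learns a whole block of symbols and becomes a broadcast transmitter for it. Feedback provides this knowledge at no cost in channel uses, whereas a hop spends one channel use per symbol. We show that this cost can be absorbed completely if different blocks are learned at different layers.

We also give a lower bound for every number of hops, reduce the required number of hops to $O(\sqrt K\log K)$, and treat layers of unequal size. Several ingredients come from earlier work. The broadcast scheme and its converse are those of \cite{MAT}. Forwarding of unresolved mixtures through relay layers is as in \cite{BZG}, and spreading the work of a multi-phase scheme over the hops was proposed in \cite{AA}. Section \ref{SecFew} borrows the collection and distribution steps of hierarchical cooperation \cite{OLT}.

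\section{Multi-Hop X-Network with Delayed CSI}\label{SecX}
The network has layers $0,1,\ldots,N$, each with $K\geq2$ single-antenna nodes. Layer $0$ contains the sources, layer $N$ the destinations, and the other layers full-duplex relays. Hop $\ell$ leads from layer $\ell-1$ to layer $\ell$ and is described by
\begin{align}
Y_\ell(t)=\mathbf{H}_\ell(t)X_\ell(t)+Z_\ell(t),\qquad \ell=1,\ldots,N.\nonumber
\end{align}
The entries of the matrices $\mathbf{H}_\ell(t)\in\mathbb{C}^{K\times K}$ are i.i.d.\ over links, hops and time. Their law has a density on $\mathbb{C}$ and a finite second moment $\mu$. The noise vectors $Z_\ell(t)\sim\mathcal{CN}(0,I_K)$ are independent, and each node has average power at most $P$. We write $\mathbf{H}^{t}$ for the matrices of all hops up to time $t$.

Source $i$ has an independent uniform message $W_{ij}$ of rate $R_{ij}$ for each destination $j$. A code of length $n$ consists of the source, relay and decoding functions
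\begin{align}
X_{1,i}(t)&=\phi_{1,i,t}\left(W_{i1},\ldots,W_{iK},\mathbf{H}^{t-1}\right),\nonumber\\
X_{\ell+1,k}(t)&=\phi_{\ell+1,k,t}\left(Y_{\ell,k}^{t-1},\mathbf{H}^{t-1}\right),\nonumber\\
\hat W_{ij}&=\psi_{ij}\left(Y_{N,j}^{n},\mathbf{H}^{n}\right).\nonumber
\end{align}
Rates are achievable if the error probability can be made to vanish as $n\to\infty$. The $\DoF$ region $\mathbf{D}_N$ is the closure of the set of limits $d_{ij}=\lim_{P\to\infty}R_{ij}(P)/\log P$ of achievable rates. We put $d_j=\sum_i d_{ij}$ and $\dS=\sum_jd_j$.

We begin with an outer bound. Every point of $\mathbf{D}_N$ satisfies
\begin{align}
\sum_{j=1}^K d_{ij}&\leq1\quad\mbox{for every source } i,\label{OB1}\\
\sum_{m=1}^K\frac{d_{\pi(m)}}{m}&\leq1\quad\mbox{for every permutation }\pi.\label{OB2}
\end{align}
Here (\ref{OB1}) is a cut-set bound, and (\ref{OB2}) is the MISO-BC bound of \cite{MAT} applied to the last hop. Proofs are included in Appendix \ref{AppOB}.

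To state the main result, define for $1\leq m\leq K$
\begin{align}
\alpha_m=\sum_{r=1}^m\frac1r,\quad \beta_m=\alpha_m-\frac{K-1}{mK},\quad \rho=\frac{K-\beta_K}{K-1}.\nonumber
\end{align}
Since $1<\beta_K<K$, we have $0<\rho<1$. Let $L(K)$ be the least positive integer $L$ such that
\begin{align}
\rho^{L}\leq\frac{\alpha_K-\beta_K}{\alpha_K-1}.\label{defL}
\end{align}

\begin{Theo}\label{Th1}
If $N\geq L(K)+2$, then $\mathbf{D}_N$ is the set of all nonnegative $(d_{ij})$ that satisfy (\ref{OB1}) and (\ref{OB2}). In particular, this holds whenever $K\geq3$ and $N\geq2K$.
\end{Theo}

For $K=2,3,4,5$ we have $L(K)=3,4,5,7$. Appendix \ref{AppL} shows that $L(K)\leq2K-2$ for all $K\geq3$, which gives the second assertion. It remains to prove achievability.

\subsection{Coding Schemes}
\subsubsection{Linear procedures}
We describe the schemes without noise and count the uses of each hop separately. In a \emph{procedure}, source $i$ starts with $Q_{ij}$ complex symbols for destination $j$, and a fixed finite list of \emph{steps} is executed. A step is one use of one hop, with a fresh channel matrix. In a step, a source sends a linear combination of its symbols, and a relay sends a linear combination of its outputs from earlier steps. The coefficients may depend on the matrices of earlier steps.

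The procedure is \emph{correct} if, almost surely, each destination can express its symbols as linear combinations of its outputs, with coefficients that depend on the matrices. The \emph{load} of a hop is the number of steps that use it.

\begin{Lem}\label{Lem1}
If a correct procedure has load at most $T$ on every hop, then $(Q_{ij}/T)\in\mathbf{D}_N$.
\end{Lem}

The proof, which takes care of noise, power and pipelining, is in Appendix \ref{AppLem}.

\subsubsection{Coding scheme for one block}
Since $\mathbf{D}_N$ is closed, it suffices to achieve the rational points of the polytope (\ref{OB1})--(\ref{OB2}). Fix such a point, and number the destinations so that $d_1\geq\ldots\geq d_K$. Put $\lambda_m=d_m-d_{m+1}\geq0$, where $d_{K+1}=0$. Summation by parts gives
\begin{align}
\sum_{m}\lambda_m\alpha_m=\sum_j\frac{d_j}{j}\leq1,\qquad \sum_m m\lambda_m=\dS.\label{abel}
\end{align}

A \emph{block of size $Q$} contains $Qd_{ij}$ symbols from source $i$ to destination $j$, for all $i,j$. We take $Q$ divisible enough for all counts below to be integers. The block is partitioned into $K$ groups, where group $m$ has $Q\lambda_m$ symbols for each of the destinations $1,\ldots,m$. The block is also assigned a relay layer $\ell\in\{2,\ldots,N-1\}$, called its \emph{hub}. Its transmission has three phases.

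\textbf{\emph{Phase $1$}} (hops $1,\ldots,\ell-1$): We say that a layer holds the block in \emph{dispersed form} if each of its nodes holds $Q\dS/K$ linear combinations, and these $Q\dS$ combinations together determine the block.

By (\ref{OB1}), each source has at most $Q$ symbols. It sends them one after another in the same $Q$ steps of hop $1$, and is silent once it has finished. If $a$ sources are active in a step, then $a$ relays keep their outputs. These relays are chosen in cyclic order, continuing from where the previous step stopped. The corresponding $a\times a$ submatrix is almost surely invertible, so layer $1$ holds the block in dispersed form.

On each of the hops $2,\ldots,\ell-1$, all $K$ nodes send one of their combinations in every step. After $Q\dS/K$ steps, the next layer holds the block in dispersed form.

\textbf{\emph{Phase $2$}} (hop $\ell$): The nodes of layer $\ell-1$ send their combinations one at a time, in $Q\dS$ steps. Every node of the hub receives all of them. It knows the matrices used so far, and therefore solves for the entire block.

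\textbf{\emph{Phase $3$}} (hops $\ell+1,\ldots,N$): The hub \emph{launches} a vector $x\in\mathbb{C}^K$ as follows. Its $k$th node sends $x_k$, and each later relay layer retransmits what it has received. This takes one step on each remaining hop. The destinations obtain the entries of $\mathbf{G}x$, where $\mathbf{G}=\mathbf{H}_N\cdots\mathbf{H}_{\ell+1}$ is the product of the matrices of these steps.

Conditioned on the factors other than $\mathbf{H}_N$, which are invertible, $\mathbf{G}$ has a density. Hence all its minors are nonzero almost surely. Every hub node knows $x$ and later learns $\mathbf{G}$, so \emph{every hub node can rebuild the output of every destination}. The hub can therefore run the scheme of \cite{MAT}. We describe it in full because we change its last round.

Consider group $m$, and let $q=Q\lambda_m$ and $[m]=\{1,\ldots,m\}$. A symbol of order $r$ carries a label $S\subseteq[m]$ with $|S|=r$, and is to be learned by all destinations in $S$. The information symbols have order $1$.

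In round $r=1,\ldots,m-1$, the symbols of each label $S$ of size $r$ are launched $m-r+1$ at a time, padded with zeros. Let $v_r$ be the number of vectors launched per label. Symbols of order $r+1$ are then formed as follows. Take $S'\subseteq[m]$ of size $r+1$ and $1\leq p\leq v_r$. For $k\in S'$, let $y_k$ be the output of destination $k$ for the $p$th vector of label $S'\setminus\{k\}$. The $r$ differences
\begin{align}
y_k-y_{\min S'},\qquad k\in S'\setminus\{\min S'\},\nonumber
\end{align}
become symbols with label $S'$. Each destination in $S'$ holds one of the $y_k$, so these differences reveal all the others to it.

Suppose that destination $j$ knows all symbols of order $r+1$ whose labels contain $j$. For each vector of round $r$ with label $S\ni j$, it then knows its own output and the outputs of the $m-r$ destinations in $[m]\setminus S$. The corresponding minor of $\mathbf{G}$ is nonzero, so it recovers the vector. By backward induction, it suffices to deliver the symbols of order $m$ to all of $[m]$.

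We have $v_1=q/m$ and $v_{r+1}=rv_r/(m-r)$, which gives $\binom mr v_r=q/r$. Thus round $r$ launches $q/r$ vectors, and there are $q/m$ symbols of order $m$.

In round $m$, these $q/m$ symbols are packed $K$ to a vector. Each such vector is forwarded only as far as layer $N-1$, where it arrives multiplied by a known invertible matrix. The nodes of that layer then send their entries one at a time, and every destination recovers the $K$ symbols. This round takes $q/m$ steps on hop $N$, but only $q/(mK)$ steps on each of the hops $\ell+1,\ldots,N-1$.

Altogether, group $m$ takes $q\alpha_m$ steps on hop $N$ and $q\beta_m$ steps on each earlier hop of phase $3$. The procedure is correct, and its loads are listed in Table \ref{Tab1}.

\begin{table}[t]
\caption{Loads of a block of size $Q$ with hub $\ell$.}\label{Tab1}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
Hops & Phase & Load per hop\\\hline
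$1$ & $1$ & $Q$\\
$2,\ldots,\ell-1$ & $1$ & $Q\sum_m\lambda_m m/K$\\
$\ell$ & $2$ & $Q\sum_m\lambda_m m$\\
$\ell+1,\ldots,N-1$ & $3$ & $Q\sum_m\lambda_m\beta_m$\\
$N$ & $3$ & $Q\sum_m\lambda_m\alpha_m$
\end{tabular}
\end{table}

\subsubsection{Coding scheme with staggered hubs}
For an integer $L\geq1$, define the rational numbers
\begin{align}
F_s=\frac{1-\rho^s}{1-\rho^L},\quad f_s=F_s-F_{s-1},\quad T_L=1+\frac{\beta_K-1}{1-\rho^L}.\label{sched}
\end{align}
Then $F_0=0$, $F_L=1$ and $f_s>0$. For $1\leq s\leq L$,
\begin{align}
&\beta_KF_{s-1}+Kf_s+(1-F_s)\nonumber\\
&\qquad=1+(K-1)(F_s-\rho F_{s-1})=T_L,\label{balance}
\end{align}
where we used $(K-1)(1-\rho)=\beta_K-1$. Moreover, condition (\ref{defL}) is equivalent to $T_L\leq\alpha_K$.

Take $L=L(K)$. For $s=1,\ldots,L$, we send a block of size $f_sQ$ with hub $s+1$, using separate steps for different blocks. This is possible because $L+1\leq N-1$. In total, $Qd_{ij}$ symbols go from source $i$ to destination $j$.

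By Table \ref{Tab1}, (\ref{abel}) and $\beta_m\leq\alpha_m$, hop $1$ and hops $L+2,\ldots,N$ have load at most $Q$. For $1\leq s\leq L$, the load of hop $s+1$ is
\begin{align}
Q\sum_m\lambda_m\left[\beta_mF_{s-1}+mf_s+\frac mK(1-F_s)\right].\label{load}
\end{align}
The bracket is at most $\alpha_m$ if and only if
\begin{align}
f_s+\frac{1-F_s}{K}\leq\frac{\alpha_m}{m}(1-F_{s-1})+\frac{K-1}{Km^2}F_{s-1}.\label{mono}
\end{align}
For $m=K$, this holds by (\ref{balance}) and $T_L\leq\alpha_K$. The ratio $\alpha_m/m$ is the mean of $1,\frac12,\ldots,\frac1m$, so the right side of (\ref{mono}) is nonincreasing in $m$. Hence (\ref{mono}) holds for all $m\leq K$, and (\ref{load}) is at most $Q$ by (\ref{abel}). Lemma \ref{Lem1} with $T=Q$ completes the proof of Theorem \ref{Th1}.

\begin{Rem}
Two kinds of idle time pay for phase $2$. A dispersed block occupies all $K$ dimensions of a step, so it needs few steps. The time saved lets each layer become the hub for a fixed fraction of the blocks that are still dispersed. This alone would approach the outer bound only as $N\to\infty$, since the saving disappears with the last dispersed blocks. The packing in round $m$ makes $\beta_m$ strictly smaller than $\alpha_m$. Blocks that have passed their hubs then leave idle time as well, and finitely many hops suffice. Note also that the sources use no CSI.
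\end{Rem}

\section{$K$-user Interference Network with $N$ Hops}
We now keep only the messages $W_{11},\ldots,W_{KK}$, as in \cite{AA}, and denote the sum $\DoF$ by $\DoF^{\mathrm{IC}}(K,N)$.

\begin{Theo}\label{Th2}
For all $K\geq2$ and $N\geq2$,
\begin{align}
\frac{K}{\max(\alpha_K,T_{N-1})}\leq\DoF^{\mathrm{IC}}(K,N)\leq\frac{K}{\alpha_K}.
\end{align}
Consequently, for $N\geq L(K)+1$, and in particular for $N\geq 2K$,
\begin{align}
\DoF^{\mathrm{IC}}(K,N)=\frac{K}{1+\frac12+\ldots+\frac1K}.
\end{align}
\end{Theo}

The upper bound is the average of (\ref{OB2}) over all permutations. Since $T_L\leq\alpha_K/(1-\rho^L)$, the relative gap between the two bounds is at most $\rho^{N-1}$. Three users have exactly $18/11$ $\DoF$ from five hops on, and four users have exactly $48/25$ from six hops on.

\subsection{Coding for the $3$-user network}
We first illustrate the scheme for $K=3$ and $N=5$. Let a block contain $18$ symbols for each user, $54$ in all. It takes $18$ steps per hop while it is dispersed, and $54$ steps on the hop into its hub.

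The hub launches $18$ vectors in round $1$ and $9$ vectors in round $2$, which leaves $6$ symbols of order $3$. These are packed into $2$ vectors. The block therefore takes $29$ steps on each later hop into a relay layer, and $33$ steps on the last hop.

We send $14$ blocks, of which $5$, $4$, $3$ and $2$ have their hubs at layers $1$, $2$, $3$ and $4$, respectively. The loads of the five hops are
\begin{align}
5\cdot54+9\cdot18&=432,\nonumber\\
5\cdot29+4\cdot54+5\cdot18&=451,\nonumber\\
9\cdot29+3\cdot54+2\cdot18&=459,\nonumber\\
12\cdot29+2\cdot54&=456,\nonumber\\
14\cdot33&=462.\nonumber
\end{align}
The last hop is the busiest, and the sum $\DoF$ is $14\cdot54/462=18/11$.

\subsection{Coding for the $K$-user network}
Let a block contain $q$ symbols for each user, so that only group $K$ is present. The sources already hold this block in dispersed form. Hop $1$ can therefore be treated like any other hop, and layer $1$ may be a hub. The load of the block is $q$ per hop in phase $1$ and $Kq$ in phase $2$. In phase $3$, it is $\alpha_Kq$ on hop $N$ and $\beta_Kq$ on the other hops.

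Use (\ref{sched}) with $L=N-1$, and for $s=1,\ldots,N-1$ send a block with $q=f_sQ$ and hub $s$. By (\ref{balance}), each of the first $N-1$ hops has load $T_{N-1}Q$. The last hop has load $\alpha_KQ$, and $KQ$ symbols are delivered. Theorem \ref{Th2} follows from Lemma \ref{Lem1}.

\section{X-Network with Fewer Hops}\label{SecFew}
Phase $2$ gives the whole block to all $K$ nodes of the hub. For large $K$, it is cheaper to give each node one part of the block and let it supply the side information for that part to the next layer. Any single-hop IC scheme can be used for this purpose.

\begin{Theo}\label{Th3}
Let $K\geq3$, and let $c\geq1$ be a rational number such that a sum $\DoF$ of $K/c$ is achievable on the single-hop $K$-user IC with delayed CSI. If $N\geq12c\ln K+4$, then $\mathbf{D}_N$ is given by (\ref{OB1}) and (\ref{OB2}). In particular, this holds for
\begin{align}
N\geq42\sqrt K\ln K+4.
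\end{align}
\end{Theo}

The second assertion uses the result of \cite{CSG} that the single-antenna $K$-user IC with i.i.d.\ continuous fading and delayed CSI has at least $\lfloor\sqrt K\rfloor/2$ $\DoF$. Since $\lfloor\sqrt K\rfloor\geq\sqrt{K/3}$, we may take $c\leq2\sqrt{3K}$.

To prove the first assertion, we allow a second kind of step. A \emph{transfer} moves a list of values across one hop, each from a specified node to a specified node. If no node sends or receives more than $\Delta$ values, the transfer adds $c\Delta$ to the load. Appendix \ref{AppLem} shows that Lemma \ref{Lem1} remains valid with transfers.

We use the notation of Section \ref{SecX}, with new fractions $f_s$ to be chosen below, and put $b=\sum_m\lambda_m\beta_m$. Stage $s$ consists of $K$ blocks, each of size $f_sQ/K$. Phase $1$ carries them to layer $2s-1$. On hop $2s$, all combinations of the $k$th block are transferred to node $k$ of layer $2s$, which solves for that block. This transfer has load $cf_sQ\dS/K$.

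Node $k$ now computes all phase-$3$ vectors of its block, as the required CSI arrives. It transfers the $K$ entries of each vector to the $K$ nodes of layer $2s+1$, which transmit them as a hub would. The $K$ blocks proceed in lockstep, so that each transfer moves $K$ vectors with $\Delta=K$. There are $bf_sQ$ vectors in all, so hop $2s+1$ has load $cbf_sQ$. The later hops have the phase-$3$ loads of Table \ref{Tab1}.

Let $\eta=(K-1)/(K^2\alpha_K)$, so that $\eta\leq4/33$. We have $\beta_m\leq(1-\eta)\alpha_m$ and $m/K\leq\alpha_m/\alpha_K$. By (\ref{abel}), it follows that $b\leq1-\eta$ and $\dS/K\leq1/\alpha_K\leq6/11$. Put $u_s=1-f_1-\ldots-f_s$. On each of the hops $2s$ and $2s+1$, the total load divided by $Q$ is at most
\begin{align}
&(1-\eta)(1-u_{s-1})+cf_s+\tfrac6{11}u_{s-1}\nonumber\\
&\qquad\leq1-\eta-\tfrac13u_{s-1}+cf_s.\nonumber
\end{align}
This is at most $1$ if we choose
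\begin{align}
f_s=\min\left(u_{s-1},\frac{\eta+u_{s-1}/3}{c}\right).\nonumber
\end{align}
As long as $u_s>0$, this choice gives $u_s+3\eta=(1+3\eta)(1-\frac1{3c})^s$. Hence $u_s=0$ once $s\geq3c\ln(1+\frac1{3\eta})$. Since $1+\frac{1}{3\eta}\leq1+K\alpha_K/2\leq K^2$, at most $\lceil6c\ln K\rceil$ stages are needed. They fit before the last hop because $2\lceil6c\ln K\rceil+1\leq N-1$. Hop $1$ and the hops after the last stage have load at most $Q$ as before, and Theorem \ref{Th3} follows.

\section{X-Network with Unequal Layers}
Only the layers near the destinations need to have $K$ nodes. Let layer $\ell$ have $K_\ell$ nodes, with $K_N=K$ destinations and any number $K_0$ of sources.

\begin{Theo}\label{Th4}
Suppose that $N\geq L(K)+2$ and that each of the last $L(K)+1$ relay layers has at least $K$ nodes. Then the $\DoF$ region is given by (\ref{OB1}), (\ref{OB2}) and
\begin{align}
\dS\leq K_\ell,\qquad \ell=1,\ldots,N-1.\label{OB3}
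\end{align}
\end{Theo}

The converse is in Appendix \ref{AppOB}. For achievability, use exactly $K$ nodes in each of the last $L(K)+1$ relay layers. This preserves (\ref{OB3}), since (\ref{OB2}) implies $\dS\leq K$.

Suppose that layer $\ell-1$ holds $Q\dS$ values that determine a block of size $Q$, with at most $Q$ values per node. By (\ref{OB1}), this is true of the sources. List the values node by node, and send the $p$th value in step $p$ modulo $Q$ of hop $\ell$. No node sends two values in the same step, and by (\ref{OB3}) no step carries more than $K_\ell$ values. Keeping outputs in cyclic order, as in phase $1$, leaves $Q\dS/K_\ell\leq Q$ values at each node of layer $\ell$, and these determine the block.

Thus the block reaches layer $N-L(K)-1$ in dispersed form, with load $Q$ per hop. That layer takes the role of layer $1$ in the proof of Theorem \ref{Th1}.

\section{Conclusions}
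With delayed CSI and enough hops, layers of single-antenna relays support the same traffic as a $K$-antenna broadcast transmitter, subject only to the cut-set constraints. This determines the $\DoF$ region of the $K$-user $2K$-hop $X$-network for $K\geq3$, and the sum $\DoF$ of the corresponding interference network. The common side information that feedback provides in \cite{TMPS} is obtained here from the idle time of the forward hops. We do not claim that our thresholds on the number of hops are the least possible. In particular, the exact $\DoF$ of the two-hop network with $K\geq3$ is not determined here.

\appendices
\section{Outer Bounds}\label{AppOB}
All entropies and mutual informations below are conditioned on $\mathbf{H}^n$. Given $\mathbf{H}^n$, the destinations depend on the messages only through $Y_\ell^n$, for each $\ell$. Fano's inequality and the Gaussian entropy bound therefore give $\sum_{i,j}R_{ij}\leq K_\ell\log P+O(1)$, which is (\ref{OB3}).

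If the messages of all sources other than $i$ are given, hop $1$ is a channel with one input antenna. Its current channel vector is independent of its current input, so Jensen's inequality gives $\sum_jR_{ij}\leq\log(1+K_1\mu P)$. This is (\ref{OB1}).

For (\ref{OB2}), take $\pi$ to be the identity. Let $U_m$ be the messages for destinations $1,\ldots,m$, and let $V_m(t)$ be their outputs at time $t$. Put $A_m=h(V_m^n|U_{m-1})$ and $B_m=h(V_m^n|U_m)$. By Fano's inequality,
\begin{align}
n\sum_iR_{im}\leq A_m-B_m+o(n).\label{fano}
\end{align}
The rows of $(\mathbf{H}_N(t),Z_N(t))$ are i.i.d. They are independent of the collection formed by $X_N(t)$, the messages, the past outputs and all other matrices. Hence, given $(U_m,V_{m+1}^{t-1})$, the entropy of a set of destination outputs at time $t$ depends only on the size of the set. By Han's inequality,
\begin{align}
\frac{h(V_{m+1}(t)|U_m,V_{m+1}^{t-1})}{m+1}&\leq\frac{h(V_m(t)|U_m,V_{m+1}^{t-1})}{m}\nonumber\\
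&\leq\frac{h(V_m(t)|U_m,V_m^{t-1})}{m}.\nonumber
\end{align}
Summing over $t$ gives $A_{m+1}/(m+1)\leq B_m/m$. Dividing (\ref{fano}) by $m$ and summing over $m$, we obtain
\begin{align}
n\sum_m\frac1m\sum_iR_{im}\leq A_1-\frac{B_K}{K}+o(n).\nonumber
\end{align}
The power constraint gives $A_1\leq n\log(\pi e(1+K_{N-1}^2\mu P))$, and the noise gives $B_K\geq nK\log(\pi e)$. This proves (\ref{OB2}).

\section{The Bound $L(K)\leq2K-2$}\label{AppL}
For $K=3$ and $K=4$, condition (\ref{defL}) is met because $(25/36)^4<4/15$ and $(101/144)^5<9/52$.

Let $K\geq5$. From $\rho=1-\frac{\beta_K-1}{K-1}$ and $\beta_K>\alpha_{K-1}$ we get $\rho^{2K-2}\leq e^{-2(\alpha_{K-1}-1)}$. It therefore suffices to show that
\begin{align}
\gamma_K=\frac{K^2(\alpha_K-1)}{K-1}\,e^{-2(\alpha_{K-1}-1)}\leq1.\nonumber
\end{align}
We have $\gamma_5=\frac{385}{48}e^{-13/6}<0.92$. Since $\alpha_K-1\geq1$,
\begin{align}
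\frac{\gamma_{K+1}}{\gamma_K}&=\frac{(K+1)^2(K-1)}{K^3}\cdot\frac{\alpha_{K+1}-1}{\alpha_K-1}\,e^{-2/K}\nonumber\\
&\leq\left(1+\frac1K\right)^2e^{-2/K}\leq1.\nonumber
\end{align}

\section{Proof of Lemma \ref{Lem1}}\label{AppLem}
\emph{Noise and power.} Fix $0<\epsilon<1/4$. Draw the symbols independently and uniformly from
\begin{align}
\mathcal{A}=\{z\in P^{\epsilon}(\mathbb{Z}+\mathrm{i}\mathbb{Z}):|z|\leq P^{1/2-\epsilon}\},\nonumber
\end{align}
so that $\log|\mathcal{A}|=(1-4\epsilon)\log P+O(1)$. Run the procedure on the noisy network with the same coefficients.

Each transmitted value is a linear form in the symbols and the noises. Its coefficients are almost surely finite and do not depend on $P$. Hence all transmitted values have modulus at most $\sqrt P$, with probability tending to one as $P\to\infty$. A node whose value is larger sends zero instead, so the power constraint always holds.

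When no value is replaced, each estimate at a destination equals the desired symbol plus a linear form in the noises that does not depend on $P$. Rounding to $\mathcal{A}$ thus recovers all symbols, except with probability $e_P\to0$. By Fano's inequality, the mutual information between the symbols of the pair $(i,j)$ and their estimates is at least
\begin{align}
I_{ij}=(1-e_P)Q_{ij}\log|\mathcal{A}|-1.\nonumber
\end{align}
A \emph{bundle} consists of $n$ independent copies of the procedure. With independent random codebooks that are i.i.d.\ uniform on $\mathcal{A}$, each pair sees a memoryless channel across the copies. Hence a bundle can carry $n(I_{ij}-\epsilon)$ bits for every pair with $Q_{ij}>0$, with vanishing error probability as $n\to\infty$.

\emph{Pipelining.} Let the procedure have $J$ steps, and divide time into frames of $nT$ slots. Since all loads are at most $T$, each step can be given its own $n$ slots of the frame on its hop. The $p$th of $B$ bundles executes its $s$th step in frame $p+s-1$. Every step then starts after the earlier steps of its bundle have ended, so the outputs and the CSI that it needs are available. Distinct steps see independent matrices and noises. The $B$ bundles occupy $B+J-1$ frames. Letting $n\to\infty$, $B\to\infty$, $P\to\infty$ and $\epsilon\to0$, in this order, proves the lemma.

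\emph{Transfers.} By symmetry and time sharing, a hop supports $1/c$ $\DoF$ per pair along any matching of its transmitters to its receivers. By K\H{o}nig's edge-coloring theorem, a transfer splits into $\Delta$ matchings.

Each value to be transferred is set to zero if its modulus exceeds $\sqrt P$, and is then rounded to $\mathbb{Z}+\mathrm{i}\mathbb{Z}$. It is thus described by $\log P+O(1)$ bits. For large $P$, a single-hop code carries one matching of a whole bundle in $(1+\epsilon)cn$ slots, with vanishing error probability as $n\to\infty$. The inputs of these codes are made independent and uniform by adding common random bits, which all nodes extract from the channel matrix of one idle slot.

The rounding errors have modulus less than one and propagate linearly. The deviations of the estimates are therefore still bounded by an almost surely finite random variable that does not depend on $P$. With error-free transfers the copies are independent, and transfer errors add a vanishing term to the error probability of a bundle. The argument above now applies with frames of $(1+\epsilon)nT$ slots.

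\begin{thebibliography}{14}
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{Gou} T. Gou, S. A. Jafar, C. Wang, S.-W. Jeon, and S.-Y. Chung, ``Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{SA} I. Shomorony and A. S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{MJS} H. Maleki, S. A. Jafar, and S. Shamai, ``Retrospective interference alignment,'' in \emph{Proc. IEEE ISIT}, 2011, arXiv:1009.3593.

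\bibitem{AGK} M. J. Abdoli, A. Ghasemi, and A. K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013, arXiv:1109.4314.

\bibitem{LAS} S. Lashgari, A. S. Avestimehr, and C. Suh, ``Linear degrees of freedom of the $X$-channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014, arXiv:1309.0799.

\bibitem{CSG} D. Castanheira, A. Silva, and A. Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~3, 2017.

\bibitem{STL} M. Seif, R. Tandon, and M. Li, ``Secure retrospective interference alignment,'' arXiv:1801.03494, 2018.

\bibitem{TMPS} R. Tandon, S. Mohajer, H. V. Poor, and S. Shamai, ``On X-channels with feedback and delayed CSI,'' arXiv:1201.6313, 2012.

\bibitem{VV} C. S. Vaze and M. K. Varanasi, ``The degrees of freedom of the $2\times2\times2$ interference network with delayed CSIT and with limited Shannon feedback,'' in \emph{Proc. Allerton Conf.}, 2011.

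\bibitem{AA} M. J. Abdoli and A. S. Avestimehr, ``Layered interference networks with delayed CSI: DoF scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~3, 2014.

\bibitem{BZG} S. Borade, L. Zheng, and R. Gallager, ``Amplify-and-forward in wireless relay networks: Rate, diversity, and network size,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.

\bibitem{OLT} A. \"Ozg\"ur, O. L\'ev\^eque, and D. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.
\end{thebibliography}
\end{document}
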